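# Bounded and unbounded motions of a circular cylinder and point vortices in a perfect fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a circular cylinder that moves freely among $n$ point vortices stays in a bounded region. Borisov, Mamaev and Ramodanov answered this question for $n=1$ and conjectured that their criterion holds for all $n$. We show that it fails for every $n\ge2$. For two vortices we find the exact criterion, for all circulations and every mass of the cylinder. For three vortices we show that, for an open set of circulations, the cylinder can escape to infinity with kinetic energy growing like $\ln t$.

---

The equations of a free circular cylinder interacting with point vortices were derived by Ramodanov [2] and by Shashikanth, Marsden, Burdick and Kelly [3]. Their Hamiltonian structure and the integrable case of one vortex were studied in [1, 4]. Ramodanov and Sokolov [5] analysed an integrable special case with two vortices.

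Let $2\pi\lambda_0$ be the circulation around the cylinder, let $2\pi\lambda_j\ne0$ ($1\le j\le n$) be the vortex strengths, and put
$$\mu=\lambda_1+\dots+\lambda_n,\qquad \lambda=\lambda_0+\mu .$$
Borisov, Mamaev and Ramodanov [1] proved that all motions are bounded if $\lambda\lambda_j<0$ for every $j\ge1$. For $n=1$ they showed that all trajectories of the cylinder are bounded exactly when $\lambda\lambda_0\ne0$. They conjectured that the same criterion holds for any number of vortices. We know of no later work that decides this question. We prove the following.

* The conjecture is false for every $n\ge2$ (Section 2).
* For $n=2$, all trajectories of the cylinder are bounded if and only if
$$\lambda\,\lambda_0\,(\lambda_0+\lambda_1)(\lambda_0+\lambda_2)(\lambda_0\lambda_1+\lambda_0\lambda_2+\lambda_1\lambda_2)\ne0\tag{$*$}$$
(Section 3).
* For $n=3$ and an open set of circulations, there are motions on which the cylinder escapes and its speed tends to infinity (Section 4).

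The methods have well-known sources. Invariant curves near infinity are a standard way to prove boundedness [9, 10]. Khanin [11] applied KAM theory to tight vortex pairs. Féjoz and Wang [12] treated two vortices in a fixed bounded domain. They constructed tori for a tight pair and for a vortex near the wall, and used tori to close off the ends of an energy level.

The acceleration in Section 4 follows the mechanism of Mather's problem, as developed in [13–15]. It uses separatrices of the classical three-vortex problem [6–8]. Motions near three-vortex separatrices also appear in the construction of growing vortex patches in [16].

## 1. Equations of motion and first integrals

Take the radius of the cylinder as the unit of length. Let $c\in\mathbb C$ be its centre, $v$ its velocity, and $a>0$ its mass coefficient, added mass included. Let $z_j$, $|z_j|>1$, be the positions of the vortices relative to $c$. We count circulations counterclockwise, which changes the common sign of the $\lambda$'s used in [1]. The equations are
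$$
\begin{gathered}
\dot c=v,\qquad a\dot v=i\lambda v+i\sum_j\lambda_j\frac{d}{dt}\Big(z_j-\frac1{\bar z_j}\Big),\\
\dot z_j=-v+\frac{\bar v}{\bar z_j^2}+\frac{i\lambda}{\bar z_j}+\sum_{k\ne j}\frac{i\lambda_k}{\bar z_j-\bar z_k}-\sum_k\frac{i\lambda_k}{\bar z_j-1/z_k}.
\end{gathered}\tag{1}
$$
Sums run over $1,\dots,n$. Boundedness refers to the maximal interval of existence. We write $f\asymp g$ when $f/g$ lies between two positive constants.

If $\lambda\ne0$, the origin can be chosen so that
$$av=i\Big(\lambda c+\sum_j\lambda_j(z_j-1/\bar z_j)\Big).\tag{2}$$
Then (1) takes the Hamiltonian form [1]
$$\lambda\dot c=2i\,\partial H/\partial\bar c,\qquad \lambda_j\dot z_j=-2i\,\partial H/\partial\bar z_j,$$
$$H=\frac a2|v|^2+\frac12\sum_{j,k}\lambda_j\lambda_k\ln\Big|1-\frac1{z_j\bar z_k}\Big|-\lambda_0\sum_j\lambda_j\ln|z_j|-\sum_{j<k}\lambda_j\lambda_k\ln|z_j-z_k| .\tag{3}$$
Rotational symmetry gives the integral
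$$I=\lambda|c|^2-\sum_j\lambda_j|z_j|^2 .$$
The symplectic form is proportional to the imaginary part of the Hermitian form $I$. Hence, in any complex linear coordinates with $I=\sum k_m|u_m|^2$, the equations read $k_m\dot u_m=2i\,\partial H/\partial\bar u_m$.

We use one such change of coordinates repeatedly. Given $\nu\ne0,\lambda$, put $\kappa=\lambda-\nu$ and replace a pair $(c,z)$ by $(g,p)$:
$$c=g-\frac\nu\lambda p,\qquad z=p-g.\tag{4}$$
Then
$$\lambda c+\nu z=\kappa g,\qquad \lambda|c|^2-\nu|z|^2=\kappa\Big(|g|^2-\frac\nu\lambda|p|^2\Big).\tag{5}$$

Suppose that the second expression in (5) is bounded and $|z|$ is large. Then $\nu/\lambda=\rho^2$ with $\rho>0$, $\rho\ne1$, and $|g|\asymp|p|\asymp|z|\asymp|c|$. Let $E_\nu(c,z)$ be the Hamiltonian (3) for one vortex of strength $\nu$ and total circulation $\lambda$. With $X=|g|^2$ and $\varphi=\arg(g/p)$, substitution gives
$$
\begin{gathered}
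E_\nu=\frac{\kappa^2}{2a}X-\frac{\kappa\nu}2\ln X+V_\nu(\varphi)+O(X^{-1}),\\
V_\nu=-\frac{\kappa\nu}a\operatorname{Re}\frac{\rho e^{i\varphi}}{1-\rho e^{i\varphi}}-\kappa\nu\ln|\rho^{-1}-e^{i\varphi}| .
\end{gathered}\tag{6}
$$

## 2. Escape of the cylinder at a linear rate

**Proposition 1.** *Let $\lambda_0=0$ or $\lambda_0+\lambda_1=0$. In the first case call all the vortices distant, and in the second case all but the first. Suppose that the distant vortices have one sign, or that there are at most two of them. Then there are solutions, defined for all $t\ge0$, with $\operatorname{Re}v\ge1$.*

*Proof.* We treat the second case; for the first, omit everything that involves the nearby vortex. Let $k,l$ label the distant vortices, and put
$$w_k=c+z_k,\qquad d=\min|z_k|,\qquad U=-i\sum\lambda_k/\bar z_k,$$
$$\Pi=a(v-U)-i\lambda_1(z_1-1/\bar z_1),\qquad \mathcal E=\frac a2|v-U|^2+\frac{\lambda_1^2}2\ln(|z_1|^2-1).$$
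Suppose that $d$ is large and that $v$, $z_1$ and the differences $w_k-w_l$ lie in a fixed compact set without collisions. Since $\lambda=\sum\lambda_k$, equations (1) give
$$\dot w_k=\sum_{l\ne k}\frac{i\lambda_l}{\bar w_k-\bar w_l}+O(d^{-2}),\qquad \dot\Pi=i\sum\lambda_k\dot w_k+O(d^{-2})=O(d^{-2}),$$
$$\dot z_1=-(v-U)+\frac{\bar v-\bar U}{\bar z_1^2}-\frac{i\lambda_1}{\bar z_1-1/z_1}+O(d^{-2}).$$
The main part of $\dot z_1$ is the Hamiltonian field of $\mathcal E$, regarded as a function of $z_1$ at fixed $\Pi$. Therefore the four quantities
$$\Pi,\quad\mathcal E,\quad\sum_{k<l}\lambda_k\lambda_l\ln|w_k-w_l|,\quad\sum_{k<l}\lambda_k\lambda_l|w_k-w_l|^2$$
have derivatives $O(d^{-2})$.

Fix the mutual positions of the distant vortices and a small $e\in(0,a)$. While the last two quantities stay within $e$ of their initial values, the hypothesis bounds the distances $|w_k-w_l|$ above and below. Thus $|\dot w_k|\le W+O(d^{-2})$ for a constant $W$.

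Take $\Pi(0)=a(W+5)$. Take $|z_1(0)|$ so close to $1$ that $\mathcal E\le\mathcal E(0)+e$ implies $|\lambda_1(z_1-1/\bar z_1)|<a$. Finally, place the cylinder so that $\operatorname{Re}(c-w_k)\ge d_0$ for all $k$, with $d_0$ large.

While all four quantities stay within $e$ of their initial values, the compactness assumption holds, and both $\operatorname{Re}v$ and $\operatorname{Re}(v-\dot w_k)$ exceed $1$. Then $d\ge d_0+t$, and the four quantities change by $O(1/d_0)<e/2$. So these conditions persist for all $t\ge0$. ∎

**Corollary.** *The conjecture of [1] fails for every $n\ge2$.*

Indeed, take $\lambda_0=-\lambda_1$ and $\lambda_2,\dots,\lambda_n>0$. Then $\lambda\lambda_0\ne0$.

## 3. The boundedness criterion for two vortices

Put $\sigma=\lambda_0\lambda_1+\lambda_0\lambda_2+\lambda_1\lambda_2$ and $\xi=z_1-z_2$.

**Theorem 1.** *Let $n=2$ and $a>0$. Every trajectory of the cylinder is bounded if and only if $(*)$ holds. If $(*)$ holds and $\lambda_1+\lambda_2\ne0$, the trajectories of the vortices are bounded as well.*

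We first assume $(*)$ and fix the values of $H$ and $I$. Put $L=\max(|z_1|,|z_2|)$. By conservation of $I$ and by (2), $c$ and $v$ are $O(L)$.

### The remote part of a level set

Divide the part $L>L_0$ of the level set into the following pieces:

* $\mathcal C_j=\{|z_j|<2\}$ for $j=1,2$;
* if $\mu\ne0$, the set $\mathcal B=\{|\xi|<1\}$ and the remainder $\mathcal A$;
* if $\mu=0$, the remainder $\mathcal D$.

**Proposition 2.** *For large $L_0$ the following estimates hold:*

* *on $\mathcal A$, $\ |z_1|\asymp|z_2|\asymp|\xi|\asymp L$ and $|v|^2\asymp\ln L$;*
* *on $\mathcal B$, $\ |\xi|^2<L^{-5}$;*
* *on $\mathcal C_j$, $\ |z_j|^2-1<L^{-5}$;*
* *on $\mathcal D$, the quantities $\xi,c,v$ are $o(L)$.*

*In particular, the pieces are open and closed in $\{L>L_0\}$.*

*Proof.* It suffices to show that every sequence with $L\to\infty$ has a subsequence satisfying one of the estimates that apply for the given $\mu$. We may assume that $(c,v,z_1,z_2)/L\to(c^*,v^*,z_1^*,z_2^*)$. Then $\lambda|c^*|^2=\sum\lambda_j|z_j^*|^2$.

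Let $v^*\ne0$. The logarithmic terms of (3) must then be of order $L^2$. So one of $|\xi|^2$, $|z_1|^2-1$, $|z_2|^2-1$ is eventually smaller than $L^{-5}$. For $\mu=0$ the first possibility is excluded, since it gives $c^*=0$ and then $v^*=0$ by (2).

Let $v^*=0$. Then $\lambda c^*=-\sum\lambda_jz_j^*$, and hence
$$\lambda_0\lambda_1|z_1^*|^2+\lambda_0\lambda_2|z_2^*|^2+\lambda_1\lambda_2|z_1^*-z_2^*|^2=0.\tag{7}$$
Since $\lambda_0+\lambda_j\ne0$, neither $z_j^*$ vanishes. If $z_1^*=z_2^*$, then $\mu=0$ and we obtain the estimates for $\mathcal D$. Otherwise all three distances are of order $L$, and (3) gives $a|v|^2/2=\sigma\ln L+O(1)$. As $\sigma\ne0$, we get $\sigma>0$ and the estimates for $\mathcal A$. This case does not occur for $\mu=0$, where $\sigma=-\lambda_1^2$. ∎

### Invariant tori

We use Moser's small twist theorem [9] in the following form. *Let $f_0\in C^\infty[1,2]$ with $f_0'\ne0$ everywhere. There are $l\in\mathbb N$ and $e>0$, independent of $\delta\in(0,1]$, with the following property. Suppose that the map*
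$$(\psi,s)\mapsto\big(\psi+\delta f_0(s)+\delta f_1(\psi,s),\ s+\delta f_2(\psi,s)\big)$$
*of the annulus $\mathbb T\times[1,2]$ satisfies $\|f_1\|_{C^l}+\|f_2\|_{C^l}<e$, and that every simple closed curve going round the annulus meets its image. Then the map has an invariant curve that is a graph over $\psi$.*

**Proposition 3.** *Along any solution, $L$ is bounded on the set of times spent in $\mathcal A\cup\mathcal B\cup\mathcal C_1\cup\mathcal C_2$.*

*Proof.* We need only consider pieces on which $L$ is unbounded, and $\mathcal C_2$ is symmetric to $\mathcal C_1$. Define $(g,p)$ by (4), and choose the other coordinates as follows.

| piece | $\nu$ | $z$ | $u_1$ | $u_2$ | $Y$ |
|---|---|---|---|---|---|
| $\mathcal A$ | $\mu$ | $(\lambda_1z_1+\lambda_2z_2)/\mu$ | $\xi$ | $g$ | $\lvert g\rvert^2$ |
| $\mathcal B$ | $\mu$ | $(\lambda_1z_1+\lambda_2z_2)/\mu$ | $g$ | $\xi$ | $\lvert\xi\rvert^2$ |
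| $\mathcal C_1$ | $\lambda_2$ | $z_2$ | $g$ | $z_1$ | $\lvert z_1\rvert^2-1$ |

In each case $I=k_1|u_1|^2+k_2|u_2|^2+k_3|p|^2$ with nonzero $k_m$. Put
$$X=|u_1|^2,\qquad\varphi=\arg(u_1/p),\qquad\theta=\arg(u_2/p).$$
The value of $I$ determines $|p|$. After reduction by rotations, the symplectic form is proportional to $k_1dX\wedge d\varphi+k_2dY\wedge d\theta$. On each piece $X\asymp L^2$.

*The pieces $\mathcal B$ and $\mathcal C_1$.* They lie in the domain where $X$ is large and $0<Y\le X^{-2}$. In this domain (3) and (6) give
$$H=\frac{\kappa^2}{2a}X-\frac{\kappa\nu}2\ln X+V_\nu(\varphi)+\gamma\ln Y+O(X^{-1/2}).$$
Here $\gamma=-\lambda_1\lambda_2/2$ for $\mathcal B$ and $\gamma=\lambda_1^2/2$ for $\mathcal C_1$. The remainder estimate also holds for all derivatives in $X,\ln Y,\varphi,\theta$.

Since the piece is unbounded, $\gamma>0$. For every large $X$ and all $\varphi,\theta$, the energy equation then has exactly one solution $Y$ in the domain. For large $X_0$ put
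$$s=\frac{\kappa^2}{2a}(X-X_0)+V_\nu(\varphi),\qquad\psi=\varphi .$$
For bounded $s$ we obtain $Y=\delta\,(e^{-s/\gamma}+o(1))$, where the constant $\delta=\delta(X_0)>0$ tends to zero as $X_0\to\infty$.

*The piece $\mathcal A$.* It lies in the domain where $X$ is large and $1\le Y\le X^{1/4}$. There $|p|^2=\rho_0^2X+O(Y)$, where $\rho_0^2=-\lambda\lambda_1\lambda_2/(\lambda_0\mu^2)$ must be positive. We find
$$
\begin{gathered}
H=\frac{\lambda_0^2}{2a}Y-\frac\sigma2\ln X+V(\varphi)+O\big(\sqrt{Y/X}\big),\\
V=-\lambda_0\lambda_1\ln\Big|\rho_0e^{-i\varphi}+\frac{\lambda_2}\mu\Big|-\lambda_0\lambda_2\ln\Big|\rho_0e^{-i\varphi}-\frac{\lambda_1}\mu\Big|.
\end{gathered}\tag{8}
$$
The function $V$ is smooth, because no nonzero solution of (7) has $z_j^*=0$. The remainder estimate also holds for all derivatives in $\ln X,Y,\varphi,\theta$. Again the energy equation has exactly one solution $Y$.

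Define an angle $\psi$ by $d\psi/d\varphi=Ce^{2V/\sigma}$, where $C$ normalizes the period to $2\pi$. Define $s$ by $X=X_0\,s\,d\psi/d\varphi$. Then
$$dX\wedge d\varphi=X_0\,ds\wedge d\psi,\qquad Y=\mathrm{const}+\frac{a\sigma}{\lambda_0^2}\ln s+o(1).$$
In this case put $\delta=1/X_0$.

*The twist map.* In all cases, on the shell $\frac12\le s\le3$ of the reduced level set, the restricted symplectic form is proportional to
$$ds\wedge d\psi+\delta\,dF\wedge d\theta,\qquad F=F_0(s)+o(1),\quad F_0''\ne0.$$
The function $F_0$ does not depend on $X_0$, and $o(1)$ tends to zero in every $C^l$ as $X_0\to\infty$. Trajectories are the characteristics of this form:
$$ds/d\theta=\delta F_\psi,\qquad d\psi/d\theta=-\delta F_s .$$
The map over one period of $\theta$ is exact symplectic, so it has the intersection property. For large $X_0$ it satisfies Moser's hypotheses with $f_0=-2\pi F_0'$. Its invariant curve sweeps out an invariant torus that separates the two boundaries of the shell.

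Given a solution, choose in each piece such a shell lying beyond $L_1=1+\max(L_0,L(0))$. While $L\ge L_1$, the solution cannot change pieces, by Proposition 2. It therefore cannot pass the shell without meeting the invariant torus, which is impossible. ∎

For $\mu\ne0$ this proves that all motions of the cylinder and the vortices are bounded.

**Comment.** The proof shows that $\mathcal C_1$ is unbounded whenever $\lambda\lambda_2>0$, and similarly for $\mathcal C_2$. So, outside the case $\lambda\lambda_1<0$, $\lambda\lambda_2<0$ treated in [1], the integrals alone do not confine the cylinder.

### A vortex couple

Let $\mu=0$. It remains to bound $c$ during the visits to $\mathcal D$. There (3) gives
$$\frac a2|v|^2+\lambda_1^2\ln|\xi|=H+o(1),\tag{9}$$
so $|\xi|$ is bounded above. The point $w=c+z_1$ satisfies $|w|/L\to1$, and (1) gives
$$\dot w=i\lambda_2/\bar\xi+O(L^{-1}),\qquad\dot\xi=O(|\xi|L^{-2}).$$
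For the second estimate, note that the two vortices induce equal velocities on each other, and the rest of the velocity field has gradient $O(L^{-2})$.

Consider a visit to $\mathcal D$ that begins with $\xi=\xi_0$. While $|\xi/\xi_0-1|\le\frac12$, the component $x$ of $w$ in the direction of $i\lambda_2/\bar\xi_0$ increases. Its rate is bounded below by a positive constant independent of $\xi_0$ and of large $L_0$. Hence
$$|\ln(\xi/\xi_0)|\le C\int\frac{dt}{L^2}\le C'\int_{-\infty}^\infty\frac{dx}{\max(L_0,|x|)^2}=\frac{4C'}{L_0}.$$
For large $L_0$, the inequality $|\xi/\xi_0-1|\le\frac12$ thus persists throughout the visit.

By (9), $|v|^2$ changes by a bounded amount during the visit. A visit begins either at $t=0$ or on $L=L_0$, where $v$ is bounded. So $v$ is bounded uniformly over all visits, and by (2) so is $c$. Negative times are treated in the same way. This proves that $(*)$ is sufficient.

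### Unbounded motions

The cases $\lambda_0=0$ and $\lambda_0+\lambda_j=0$ are covered by Proposition 1. Two cases remain.

*The case $\lambda=0$, $\lambda_0\ne0$.* If constants $z_1,z_2,v$ satisfy the equations $\dot z_j=0$, they also satisfy the equation for $\dot v$. Put $z_j=Z_j/\delta$ and $v=\delta V_0$. Up to smooth terms $O(\delta^2)$, the equations $\dot z_j=0$ become
$$\frac{\lambda_0}{Z_1}+\frac{\lambda_2}{Z_1-Z_2}=\frac{\lambda_0}{Z_2}+\frac{\lambda_1}{Z_2-Z_1}=i\bar V_0 .$$
They hold for $Z_1=1$, $Z_2=e^{i\pi/3}$ and $i\bar V_0=\lambda_0+\lambda_2e^{i\pi/3}\ne0$. The complex Jacobian in $(Z_1,Z_2)$ at this point is
$$\lambda_0\big(\lambda_0e^{-2\pi i/3}+\lambda_1e^{2\pi i/3}+\lambda_2\big).$$
It vanishes only if $\lambda_0=\lambda_1=\lambda_2$, which is impossible here. For small $\delta$ the implicit function theorem gives a uniform translation with $v\ne0$.

*The case $\sigma=0$.* Here $\lambda_0\ne0$, no two of $\lambda_0,\lambda_1,\lambda_2$ add up to zero, and $\lambda^2=\lambda_0^2+\lambda_1^2+\lambda_2^2>0$. The identity
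$$\sigma^2=(\lambda_0\lambda_1)^2+(\lambda_0\lambda_2)^2+(\lambda_1\lambda_2)^2+2\lambda\lambda_0\lambda_1\lambda_2$$
shows that $\rho_0^2>0$. Thus (8) is valid, say on the level $I=0$.

The function $V$ is not constant. Its $m$-th Fourier coefficient is a nonzero multiple of $\lambda_1r_1^m+\lambda_2r_2^m$, with real $r_1,r_2\ne0$. If this vanished for $m=1,2$, we would have $r_1=r_2$ and $\mu=0$.

Take $Y(0)$ large and then $X(0)$ much larger. While $X\ge X(0)$, conservation of (8) keeps $Y$ in a fixed compact subset of $(1,\infty)$. The reduced equations then give
$$\dot X=-\frac2{k_1}V'(\varphi)+O(X^{-1/2}),\qquad\dot\varphi=O(X^{-3/2}).$$
Choose $\varphi(0)$ with $-V'(\varphi(0))/k_1>0$. While $\varphi$ is near $\varphi(0)$, the variable $X$ grows linearly, so $\varphi$ changes by only $O(X(0)^{-1/2})$. The growth therefore continues forever, and (4) gives $|c|\asymp\sqrt t$ for large $t$. These motions are perturbations of Gröbli's expanding triangles [6].

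Theorem 1 is proved. ∎

## 4. The case of three vortices

Put $q=\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3$.

**Theorem 2.** *The set of triples of nonzero strengths with $q<0$ contains a relatively closed subset $\mathcal N$ of measure zero, with $(1,1,-1)\notin\mathcal N$, such that the following holds. Let $n=3$, $a>0$ and*
$$q<0,\qquad(\lambda_1,\lambda_2,\lambda_3)\notin\mathcal N,\qquad\lambda_0\ne0,\qquad\lambda\mu>0 .$$
*Then (1) has a solution, defined for all $t\ge0$, such that as $t\to\infty$*
$$\frac a2|v|^2\sim\frac{|q|}4\ln t,\qquad|c|\asymp\sqrt{\ln t},\qquad|z_j-z_k|=t^{-1/4+o(1)}\quad(j\ne k).$$

On this solution the vortices form a small, nearly equilateral triangle, which from time to time reverses its orientation. We time the reversals so that each one transfers energy to the cylinder.

### Separatrices of three free vortices

Consider the free system $\dot\xi_j=i\sum_{k\ne j}\lambda_k/(\bar\xi_j-\bar\xi_k)$. The *shape* of a triangle is its class modulo translations, rotations and dilations. The sides of an equilateral triangle of side $1$ rotate with angular velocity $\mu$.

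The phase portraits of this system are classical [6–8]. We prove the facts we need.

**Proposition 4.** *Let $q<0$. The two equilateral triangles of side $1$ are saddles of the reduced three-vortex system, and they are joined by a cycle of two heteroclinic orbits. Outside a set $\mathcal N$ as in Theorem 2, the integral*
$$M=\int_{-\infty}^{\infty}(\dot Q-2i\mu Q)\,dt,\qquad Q=\sum_{j<k}\lambda_j\lambda_k(\xi_j-\xi_k)^2,$$
*is nonzero on both orbits.*

*Proof.* After relabelling and rescaling time (possibly reversing it), the strengths are $(1/\alpha,1/\beta,-1)$ with $\alpha,\beta>0$. The condition $q<0$ becomes $\alpha+\beta>1$.

Let $b_j$ be the squared side opposite $\xi_j$, and let $\Delta$ be the oriented area. In the time $\int4\Delta\,dt$ the equations are
$$b_1'=\frac1\alpha\Big(\frac1{b_2}-\frac1{b_3}\Big),\qquad b_2'=\frac1\beta\Big(\frac1{b_3}-\frac1{b_1}\Big),\qquad b_3'=\frac1{b_2}-\frac1{b_1}.$$
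The common level of their two integrals through $(1,1,1)$ is
$$\alpha b_1+\beta b_2-b_3=\alpha+\beta-1,\qquad b_3=b_1^\alpha b_2^\beta.\tag{10}$$
In the coordinates $(b_2-b_1,\,b_2-b_3)$ on the invariant plane, the linearization at $(1,1,1)$ is
$$\begin{pmatrix}-1/\beta&1/\alpha+1/\beta\\1-1/\beta&1/\beta\end{pmatrix}.$$
Its eigenvalues are $\pm\sqrt{|q|}$, and the unstable eigenvector has positive components.

Follow the unstable branch on which $b_2>\max(b_1,b_3)$. While this inequality holds, $b_1$ and $b_3$ decrease from $1$. The inequality persists, because by (10) and the strict Bernoulli inequality each of $b_2=b_1$ and $b_2=b_3$ implies $b_1=1$.

The branch reaches a collinear configuration. Suppose it does not. Then $b$ converges, and by (10) the limit of $b_2$ is positive. By the triangle inequality $b_1$ and $b_3$ cannot both tend to zero, so by (10) neither does. The limit is then an equilibrium, hence equal to $(1,1,1)$. This is a contradiction.

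The branch meets the cone $\sqrt{b_2}=\sqrt{b_1}+\sqrt{b_3}$ transversally. Indeed, by (10) the vectors $b$ and $b'$ are independent, and both are annihilated by the covector
$$\big(\alpha(b_1^{-1}-1),\ \beta(b_2^{-1}-1),\ 1-b_3^{-1}\big).$$
In case of tangency this covector would be proportional to $(b_1^{-1/2},-b_2^{-1/2},b_3^{-1/2})$. But its first and third entries have opposite signs.

Thus the collinear configuration is reached at a finite value of $t$. By the symmetry that combines reflection and time reversal, the orbit continues to the oppositely oriented equilateral triangle. Interchanging the labels $1$ and $2$ in this construction gives a returning orbit.

Normalize each orbit so that it lies along the real axis at $t=0$. By transversality and the analytic unstable manifold theorem, the sides $\xi_j-\xi_k$ depend analytically on $(\alpha,\beta)$. The integrand of $M$ vanishes on equilateral triangles of side $1$. It therefore decays exponentially, and does so uniformly for nearby complex parameters. Hence $M$ is real-analytic on the connected set $\alpha,\beta>0$, $\alpha+\beta>1$. It suffices to show that $M\ne0$ at $\alpha=\beta=1$, where the two orbits differ only by relabelling.

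For these values $\mu=1$, $b_2=1$ and $b_1=b_3$. Write
$$\xi_1-\xi_3=e^{i\chi},\qquad\xi_2=\tfrac12(\xi_1+\xi_3)+iwe^{i\chi},\qquad w\in\mathbb R.$$
Then $b_1=w^2+\frac14$, $\dot\chi=1/b_1$, $\dot w=1-1/b_1$ and $Q=-(1+2iw)e^{2i\chi}$. Thus
$$w_\chi=w^2-\tfrac34,\qquad w=-\tfrac{\sqrt3}2\tanh\tfrac{\sqrt3}2\chi,\qquad dt=(1+w_\chi)\,d\chi .$$
Substitution gives $(\dot Q-2iQ)\,dt=-2w_{\chi\chi}e^{2i\chi}d\chi$, and so
$$M=4i\int_{-\infty}^\infty w_\chi e^{2i\chi}d\chi=-\frac{8\pi i}{\sinh(2\pi/\sqrt3)}\ne0.\qquad∎$$

### A small triangle far from the cylinder

Assume the hypotheses of Theorem 2. Put $z=\sum\lambda_jz_j/\mu$ and $\xi_j=z_j-z$, and use (4) with $\nu=\mu$. The symplectic form splits into a part in $(g,p)$ and a part in $\xi$. We write $\dot f=\{f,H\}$. Define
$$\varepsilon^2=\frac\mu q\sum\lambda_j|\xi_j|^2,\qquad D_k=\sum\lambda_j\xi_j^k,\qquad L=|p|,\qquad\eta=\frac{\varepsilon^2}{L^2}.$$
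For an equilateral triangle $\varepsilon$ is the side. Also $Q=\mu D_2$.

We work in the region where $|H|,|I|\le1$, $\varepsilon\le1$, $L$ is large, and the shape lies in a small fixed neighbourhood of the cycle.

The free three-vortex energy is $-q\ln\varepsilon+G$, where $G$ depends only on the shape. The term $-q\ln\varepsilon$ generates rotation with angular velocity $\mu/\varepsilon^2$. Hence the equilateral shapes are critical points of $G$, with $G=0$. By Proposition 4 they are nondegenerate saddles.

The other terms of (3) depend on $\xi$ only through the moments $D_k$ and their conjugates, and $D_1=0$. With $E=E_\mu(c,z)$, expansion gives
$$H=E-q\ln\varepsilon+G+\operatorname{Re}(S_2D_2+S_3D_3)+O(\varepsilon^4L^{-4}),\tag{11}$$
$$S_2=\frac{\lambda_0}{2z^2}-\frac{\lambda_0g}{az^3}+O(L^{-4}),\qquad S_3=O(L^{-3}).$$
The coefficients $S_k$ depend only on $(g,p)$. These estimates persist under differentiation in $\ln g$, $\ln p$, $\ln\varepsilon$, the shape and the rotation angle of the triangle.

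By (6) and (11),
$$E\asymp L^2,\qquad\varepsilon\asymp e^{-E/|q|},\qquad\frac a2|v|^2=E+O(\ln E).\tag{12}$$
In particular, $\varepsilon$ is smaller than any power of $1/L$. The equations of motion give
$$\frac d{dt}\ln g=\frac{i\lambda_0}a+O(L^{-2}),\qquad\frac d{dt}\ln p=O(L^{-2}),\qquad\frac d{dt}\ln\varepsilon=O(L^{-2}).\tag{13}$$
So $\varphi=\arg(g/p)$ makes one turn in a time close to $t_0=2\pi a/|\lambda_0|$. Over bounded times, $\varepsilon$ and $L$ change by factors $1+o(1)$.

Put $T_k=\{S_k,E\}=O(L^{-k})$. Then
$$p^2S_2=S(\varphi)+O(L^{-2}),\qquad p^2T_2=\frac{\lambda_0}aS'(\varphi)+O(L^{-2}),\tag{14}$$
$$S(\varphi)=\frac{\lambda_0}{2a}\,\frac{a-(a+2)\rho e^{i\varphi}}{(1-\rho e^{i\varphi})^3}.$$
The function $|S|^2$ is a quotient of trigonometric polynomials of degrees $1$ and $3$, so it is not constant. Fix $\varphi_*$ with $S(\varphi_*)\ne0$ and $|S|'(\varphi_*)\ne0$.

Let $d$ be the distance of the shape from the nearer equilateral shape, and put $B_k=\{D_k,G\}=O(\varepsilon^{k-2}d)$. Along a free heteroclinic orbit with $\varepsilon=1$ we have $\int B_2\,dt=M/\mu$. From (11),
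$$\dot G=-\operatorname{Re}(S_2B_2)+O(\varepsilon L^{-3}).\tag{15}$$

**Proposition 5.** *Put $\widehat E=E+\varepsilon^2\operatorname{Im}(T_2D_2)/(2\mu)$. On a time interval of bounded length on which $\int d\,dt=O(\varepsilon^2)$, the increment of $\widehat E$ is*
$$\Delta\widehat E=\frac1{2\mu}\operatorname{Im}\int\varepsilon^2T_2B_2\,dt+O(\varepsilon^4L^{-4}).$$

*Proof.* By (11),
$$\dot E=-\operatorname{Re}(T_2D_2+T_3D_3)+O(\varepsilon^4L^{-4}),\qquad\dot D_k=\frac{ik\mu}{\varepsilon^2}D_k+B_k+O(\varepsilon^kL^{-2}).$$
Let $T(t)$ be any function with $T,\dot T=O(L^{-2})$. Integration by parts and (13) give
$$\int TD_k\,dt=\Big[\frac{\varepsilon^2TD_k}{ik\mu}\Big]-\frac1{ik\mu}\int\varepsilon^2(\dot TD_k+TB_k)\,dt+O(\varepsilon^{k+2}L^{-4}).$$
For $k=3$ and $T=T_3$, the right side is $O(\varepsilon^5)$. Since $\dot T_2,\ddot T_2=O(L^{-2})$, we may also take $k=2$ and $T=\varepsilon^2\dot T_2/\varepsilon(0)^2$. This shows that $\int\varepsilon^2\dot T_2D_2\,dt=O(\varepsilon^6)$. The same formula with $k=2$ and $T=T_2$ now gives the claim. ∎

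### One reversal of the triangle

Near each equilateral shape choose Morse coordinates with $G=\pm xy$. Orient them so that the cycle arrives along the positive $y$-axis and leaves along the positive $x$-axis.

The free shape field preserves $xy$, so it equals $\varepsilon^{-2}k(x,y)(x\partial_x-y\partial_y)$ with $k>0$. Put $\theta=\arg(\xi_1-\xi_2)$ and $\zeta=(\theta,\ln\varepsilon,\ln g,\ln p)$. In the time $d\tau=k\,dt/\varepsilon^2$ the full equations are
$$
\begin{gathered}
x'=x+O(\eta),\qquad y'=-y+O(\eta),\\
\theta'=\omega(x,y)+O(\eta),\qquad(\ln\varepsilon,\ln g,\ln p)'=O(\varepsilon^2).
\end{gathered}\tag{16}
$$
Here $\omega(0,0)=\mu/k(0,0)\ne0$, and the estimates hold in $C^1$ with respect to $(x,y,\zeta)$.

We call the set $|x|,|y|\le r$ a *box*. A $C^1$ arc in the face $y=r$ is *admissible* if it lies in our region, $\widehat E\ge E_0$ on it, and it is a graph
$$\zeta=\zeta(x),\qquad|x|\le C_1\eta,\qquad|d\zeta/dx|\le c_1/\eta,$$
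with $\eta$ evaluated at $x=0$.

**Proposition 6.** *One can choose $C_1$ large, $c_1$ small, $r$ small and $E_0$ large, in this order, so that the following holds. Every admissible arc has a closed subarc that the flow carries continuously onto an admissible arc of the other box. Each orbit of the subarc takes a time between $t_0$ and $4t_0$, and gains*
$$\Delta\widehat E\asymp\varepsilon^4/L^2 .$$

*Proof.* Constants denoted by $C$ or implied by $O(\cdot)$ do not depend on $r$, and $o(1)$ refers to $E_0\to\infty$ at fixed $r$. We take $c_1C_1$ small, so that $\varepsilon$ and $\eta$ vary along the arc by a factor less than $2$.

*1. Long stays in the box.* By (16), orbits can leave the box only through $x=\pm r$, and they do so transversally. For large $C_1$, the two endpoints of the arc leave through opposite faces after a time $t=O(\varepsilon^2\ln(1/\eta))=o(1)$.

Decrease the initial value $x_0$ from $C_1\eta$. The property of leaving through $x=r$ in a time less than $3t_0$ is open, and it fails at the other endpoint. As $x_0$ approaches the first value where it fails, the exit time tends to $3t_0$. So there is a subarc $J$ whose orbits leave through $x=r$ and whose exit times fill $[t_0,3t_0)$. The corresponding exit times $\tau_e$ in the variable $\tau$ are of order $\varepsilon^{-2}$.

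*2. The exit curve.* Let $(u,\delta y,\delta\zeta)$ be the derivative of $(x,y,\zeta)$ with respect to $x_0$ at fixed $\tau$. Put $m=|\delta\zeta|+C_2|\delta y|$ with a large fixed $C_2$. The variational equations of (16) give
$$|u'-u|\le C\eta(|u|+m),\qquad|\delta y|'\le-|\delta y|+C\eta(|u|+m),\qquad m'\le C|u|+C\varepsilon^2m .$$
Initially $u=1$, $\delta y=0$ and $m\le c_1/\eta$.

For small $c_1$, as long as the ratio $R=m/u$ is at most $2c_1/\eta$, we have $u'\ge u/2$ and $R'\le C-R/2$. Therefore, throughout the stay in the box,
$$u\ge e^{\tau/2},\qquad R\le2C+(c_1/\eta)e^{-\tau/2}.$$
The ratio $|\delta y|/u$ has derivative at most $-|\delta y|/u+C\eta(1+R)$. At the exit of an orbit of $J$ we thus have $m=O(u)$ and $\delta y=O(\eta u)$.

Differentiating $x(\tau_e)=r$ gives $dx_0/d\tau_e=-(r+O(\eta))/u$. So $\tau_e$ is a parameter on $J$, and along the curve of exit points
$$y=O(\eta),\qquad\frac{dy}{d\tau_e}=O(\eta),\qquad\frac{d\zeta}{d\tau_e}=(\omega(0,0),0,0,0)+O(r).\tag{17}$$

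Moreover $|dx_0/d\tau_e|\le e^{-\tau_e/2}$, so the initial values of $\zeta$ on $J$ differ by $o(1)$. By (13), the value of $\varphi$ at the exit then runs over an interval of length $4\pi+o(1)$. Choose an exit point with $\varphi=\varphi_*$ (mod $2\pi$) and exit time in $[1.4\,t_0,2.6\,t_0]$. From now on $\tau_e$ ranges over an interval of fixed length around this point, and $\varepsilon,L,\eta$ denote the values at this point.

*3. Passage to the other box.* In the time $t/\varepsilon^2$, the duration of the passage is bounded in terms of $r$. The vector field is $O(\varepsilon^2)$-close in $C^1$ to the free three-vortex field with $g,p$ frozen. By (17), our family of orbits is therefore $o(1)$-close, in $C^1$ with respect to $\tau_e$, to a family of rotated and scaled copies of the heteroclinic orbit.

The parts of the heteroclinic orbit inside the two boxes contribute $O(r)$ to $M$. A rotation by $\theta$ multiplies $M$ by $e^{2i\theta}$. Hence, in $C^1$ with respect to $\tau_e$,
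$$\int_{\text{passage}}S_2B_2\,dt=\eta K\big(e^{i\vartheta}+O(r)\big),\qquad K=|M\,S(\varphi_*)/\mu|>0.\tag{18}$$
Here $\vartheta=2\theta+\arg S_2+\mathrm{const}$ is evaluated at the exit point. By (17), $d\vartheta/d\tau_e=2\omega(0,0)+O(r)$.

At the exit, $G=\pm ry=O(r\eta)$ in $C^1$. On arrival at the face $y=r$ of the other box, $G=\pm rx$. So (15) and (18) give, again in $C^1$,
$$x_{\rm new}=\pm\frac{\eta K}r\big(\cos\vartheta+O(r)\big).$$
The free passage only adds to $\theta$ a function of $y$, so (17) also gives $d\zeta_{\rm new}/d\tau_e=O(1)$.

For either sign $\varsigma=\pm1$, the function $x_{\rm new}$ thus has a zero at which $e^{i\vartheta}=\varsigma i+O(r)$. Near this zero,
$$|dx_{\rm new}/d\tau_e|\asymp\eta/r,\qquad|d\zeta_{\rm new}/dx_{\rm new}|=O(r/\eta).$$
For small $r$, a parameter interval of length $O(r)$ around the zero is therefore mapped onto a graph of the admissible size and slope.

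*4. The gain of energy.* In the box, (16) gives $d\le Cr(e^{-\tau}+e^{\tau-\tau_e})+C\eta$. The box therefore contributes $O(r\varepsilon^2+\eta)=O(r\varepsilon^2)$ to $\int d\,dt$. The passage contributes at most $\varepsilon^2$ times a constant depending on $r$. So Proposition 5 applies, with remainder $o(\varepsilon^4L^{-2})$.

During the passage, (14) gives $T_2/S_2=(\lambda_0/a)(S'/S)(\varphi_*)+O(r)$. Using (18), we obtain
$$\Delta\widehat E=\frac{\varepsilon^4}{L^2}\Big(\varsigma\,\frac{\lambda_0K}{2a\mu}\,\frac{|S|'(\varphi_*)}{|S(\varphi_*)|}+O(r)\Big).$$
Choose $\varsigma$ so that the main term is positive, and take $r$ small. This gives the stated gain. In particular $\widehat E\ge E_0$ on the new arc, which is therefore admissible. ∎

### Proof of Theorem 2

An admissible arc exists. Take $p$ large, $g=\rho p$ and $\varepsilon=e^{-E/|q|}$, and keep $\zeta$ constant along the arc. Then $H$ and $I$ are $o(1)$ on it.

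Repeated application of Proposition 6 gives a nested sequence of nonempty compact subsets of this arc. The orbit of a common point makes infinitely many steps, each of duration between $t_0$ and $4t_0$. It is therefore defined for all $t\ge0$.

By (12), each step gains $\Delta\widehat E\asymp\widehat E^{-1}e^{-4\widehat E/|q|}$. Hence $\widehat Ee^{4\widehat E/|q|}$ increases at each step by an amount lying between two positive constants. Also $\widehat E-E=o(1)$, and $E$ changes by $o(1)$ within a step. Thus $Ee^{4E/|q|}\asymp t$ for large $t$, and $E\sim\frac{|q|}4\ln t$. The theorem now follows from (12), since $|c|\asymp L$ and $|z_j-z_k|\asymp\varepsilon$. ∎

## 5. Conclusion

With one or two vortices, the cylinder can escape only when the circulations lie on finitely many explicit hypersurfaces. With three vortices, the set of circulations that permit escape has nonempty interior, so no criterion of this form exists.

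We have not classified all circulations for $n\ge3$. In particular, the case of three vortices of the same sign as $\lambda$ remains open when $\lambda_0$ also has that sign. For $n\ge4$ our unbounded motions require the relations of Proposition 1. We also do not know whether the accelerating motions of Theorem 2 fill a set of positive measure in phase space.
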